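# Finite temperature reservoir engineering at the optimal thermalization rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an engineered reservoir can bring a system with an unknown Hamiltonian to its Gibbs state. For any number of qubits, and for all Hamiltonians of spectral width at most $W$, the least error after a time $\tau$ is $e^{-\kappa\tau+o(\tau)}$. The rate $\kappa$ is fixed by two elliptic integrals, does not depend on the number of qubits, and tends to $\pi k_BT/\hbar$ as $W$ grows. No reservoir allowed by quantum mechanics has a larger rate, and one resettable ancilla qubit suffices to attain it. This extends finite temperature reservoir engineering to arbitrary unknown Hamiltonians and gives the Planckian bound on thermalization its sharp dependence on the accuracy.

---

A designed coupling to an environment can drive a quantum system toward a chosen state [1,2]. Fedortchenko, Keller, Coudreau and Milman [3] brought this idea to finite temperature. Their scheme moves to a basis in which the system splits into independent qubits, couples each qubit to a mixed ancilla, and moves back. It produces Gibbs states, including states that become entangled on heating. The Hamiltonian must be unitarily equivalent to non-interacting qubits, and both the basis and the frequencies must be known. A natural heat bath needs no such information.

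Later constructions treat interacting systems. Quantum Gibbs samplers reach an error $\varepsilon$ at a cost polylogarithmic in $1/\varepsilon$ per unit of mixing time, using controlled forward and backward evolution [4]. Protocols with resettable bath qubits need only forward evolution. Their guarantees in Refs. [5,6] are polynomial in $1/\varepsilon$, for example $\tilde O(N/\varepsilon)$ for a chain of $N$ spins [6].

In the other direction, Abiuso *et al.* [7] proved that a machine which thermalizes a whole family of Hamiltonians needs a time of about $\hbar/2k_BT$, and they saturated their bound for two candidate Hamiltonians. The bound was recently extended to strong coupling [8]. Both bounds compare Hamiltonians in pairs, and neither exceeds $\hbar/2k_BT$, however small the error is. They leave open how the time must grow with the accuracy, and whether any reservoir attains the limit on a continuous family.

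Here we answer both questions to leading order in $\ln(1/\varepsilon)$. We state the result, describe the protocol, and apply it to the systems of Ref. [3]. Complete proofs are in the Supplemental Material (SM) below.

Set $\hbar=k_B=1$ and $\beta=1/T$. The system has dimension $d$, a traceless Hamiltonian $H$, and Gibbs state $\rho(H)=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$. Let $\Delta(H)$ be the largest eigenvalue of $H$ minus the smallest, and let $\mathcal B_W=\{H:\Delta(H)\le W\}$.

As in Ref. [7], a *reservoir of duration $\tau$* is any auxiliary system together with an initial state and a time-dependent coupling, all independent of $H$. Its size and coupling strength are unrestricted. Instantaneous gates, measurements and feed-forward are allowed, and $H$ acts throughout. The *error* is the largest trace distance between the final system state and $\rho(H)$, over all $H\in\mathcal B_W$ and all initial states. Once the reservoir is switched off, this distance stays constant.

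For $L>W$ and $b>0$ define

$$
I(L)=\int_W^L\sqrt{\frac{L^2-x^2}{x^2-W^2}}\,dx,\qquad
J_b(L)=\int_0^b\sqrt{\frac{L^2+y^2}{W^2+y^2}}\,dy. \tag{1}
$$

As $L$ grows, $I(L)/L$ increases from $0$ to $\infty$, while $J_b(L)/L$ is positive and decreasing. Hence a unique $L_*$ satisfies

$$
I(L_*)=J_{\pi T}(L_*)=:\kappa . \tag{2}
$$

**Theorem.** *Fix $d\ge2$, $T>0$ and $W>0$.*

*(a) For every $r<\kappa$ and all large $\tau$, some reservoir of duration $\tau$ has error at most $e^{-r\tau}$. It uses one resettable ancilla qubit, a classical randomized controller and $O(\tau^4)$ quantum operations.*

*(b) Let $d$ be even. For every $r>\kappa$ and all large $\tau$, every reservoir of duration $\tau$ has error greater than $e^{-r\tau}$.*

*(c) For any $d$, the conclusion of (b) holds for $r>\pi T/\varpi_d$, where*

$$
\varpi_d=\frac1\pi\Big[\arctan\frac{W-\omega_0}{\pi T}+\arctan\frac{W+\omega_0}{\pi T}\Big],\qquad
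\omega_0=T\ln\frac{\lfloor d/2\rfloor}{\lceil d/2\rceil}.
$$

For any number of qubits, the least thermalization time is therefore

$$
\tau(\varepsilon)=\frac{1+o(1)}{\kappa}\,\ln\frac1\varepsilon\qquad(\varepsilon\to0). \tag{3}
$$

The rate obeys (SM, part A)

$$
\pi T<\kappa\le \pi T\,\frac{\pi/2}{\arctan(W/\pi T)} . \tag{4}
$$

Since $\varpi_d\to1$ as $W\to\infty$, no family of reservoirs achieves a rate above $\pi T$ on every bounded set of Hamiltonians. Conversely, applying (a) with $r=\pi T$ and letting $W$ grow slowly with $\tau$ gives a family that achieves $\pi T$ on every bounded set. Thus **the largest universal thermalization rate is $\pi k_BT/\hbar$, in every finite dimension.** The exponents are the same for the Bures angle used in Ref. [7], because the eigenvalues of $\rho(H)$ are bounded below on $\mathcal B_W$.

The constant has a simple origin. After a time $\tau$, any outcome probability is a band-limited function of $H$. Thermal populations instead have poles at zeros of the partition function. These zeros first occur when the imaginary part of $H$ has spectral width $\pi T$, whether or not it commutes with the real part.

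The protocol is built from Ramsey experiments. For a traceless Hermitian matrix $K$, write $|K|=\frac12\|K\|_1$. With enough refocusing pulses, an experiment of duration $|K|$ gives an outcome $\pm1$ whose mean approaches

$$
\cos(\mathrm{Tr}\,HK+\theta) \tag{5}
$$

for any chosen phase $\theta$. Each run of the reservoir has three steps. In S1, it performs Ramsey experiments on the system. In S2, it selects a density matrix from the outcomes. In S3, at time $\tau$, it prepares the system in that state.

One ancilla suffices for all this. A projective measurement is a sequence of binary tests, each read through the ancilla. A complete measurement followed by a rotation prepares any pure state. A mixed state is obtained by drawing an eigenvector at random, as is done for the ancilla in Ref. [3].

The controller chooses at random between two parts. Part $R_1$ is run with probability $1-\eta$, where $\eta>0$ is a small constant. It estimates $H$ coarsely, in a time independent of $\tau$, and its mean output is a state $\sigma(H)$. This leaves the traceless defect

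$$
F(H)=\rho(H)-(1-\eta)\sigma(H)-\eta\,\mathbb 1/d . \tag{6}
$$

Part $R_2$, run with probability $\eta$, cancels the defect. In the SM we find finitely many Ramsey experiments of duration at most $\tau$, with means $S_l(H)$, and traceless Hermitian matrices $A_l$ such that

$$
\sum_l\|A_l\|\le\frac\eta d,\qquad
\sup_{H\in\mathcal B_W}\Big\|F(H)-\sum_lA_lS_l(H)\Big\|\le Ce^{-r\tau}. \tag{7}
$$

Here $\|\cdot\|$ is the operator norm and $C$ is independent of $\tau$. Part $R_2$ performs the single experiment $l$ with probability $d\|A_l\|/\eta$. On outcome $s=\pm1$, it prepares the state $(\mathbb 1+sA_l/\|A_l\|)/d$. With the remaining probability it prepares $\mathbb 1/d$. The total output is

$$
(1-\eta)\sigma(H)+\eta\,\mathbb 1/d+\sum_lA_lS_l(H)=\rho(H)+O(e^{-r\tau}), \tag{8}
$$

whatever the initial state. The reservoir never learns $H$ to accuracy $\varepsilon$. Only the average over its random choices has that accuracy.

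As an example, take the class of Ref. [3],

$$
H=U\Big(\sum_{j=1}^N\omega_jn_j\Big)U^\dagger,\qquad n_j=|1_j\rangle\langle1_j| ,
$$

with $U$ known but the frequencies $|\omega_j|\le W$ now unknown. It includes the thermally entangled pair of that paper, with frequencies $\omega_o\pm g$. Run the $d=2$ protocol on all modes at once, conjugating every operation by $U$. The error is at most $Ne^{-r\tau}$ for $\tau$ above a threshold independent of $N$. A time $(1+o(1))\kappa^{-1}\ln(N/\varepsilon)$ therefore suffices. The rate $\kappa$ is optimal for this class too, since the proof of (b) varies only one frequency. In particular, relaxation faster than $\kappa$, which the scheme of Ref. [3] permits, requires further knowledge of the frequencies.

For general $H$, the threshold on $\tau$ in (a) depends on $d$, $W$, $T$ and $r$. We do not bound it, nor the classical cost of computing the $A_l$. The theorem settles the dependence on accuracy, and it does not replace efficient many-body samplers [4,6]. Some growth with $d$ is unavoidable: for $W\ge T\ln d$, thermalizing $-W|x\rangle\langle x|$ solves unstructured search, which takes a time $\Omega(\sqrt d/W)$ [9].

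In conclusion, a single ancilla can act as a finite temperature reservoir for an arbitrary unknown Hamiltonian, with an error exponent that no other reservoir can exceed on a system of qubits. The exact exponent for odd $d$ at finite $W$ remains open, as does the dependence of the threshold on system size for local interactions.

## Supplemental Material

We write $a=\pi T$ and $z=x+iy$. Traceless Hermitian matrices form a Euclidean space $\mathfrak h$ of dimension $n=d^2-1$, with inner product $\mathrm{Tr}\,HK$ and norm $\|\cdot\|_2$. On this space $\|H\|\le\Delta(H)$ and $|\mathrm{Tr}\,HK|\le|K|\,\Delta(H)$.

Several tools are borrowed. Part B is a continuous-time form of the polynomial method [10]. The link between analyticity in a strip and band-limited approximation goes back to Bernstein [11], and conformal maps like that of part A are standard in extremal problems for entire functions [12]. Part C constructs superoscillations [13]. Part D combines dynamical decoupling [14] with well-conditioned extrapolation [15]. Part F uses Bernstein polynomials as in Bernoulli factories [16]. Random sampling of Fourier terms was applied to unknown Hamiltonians in Ref. [17].

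### A. A comparison function

Fix $L>W$ and put $I=I(L)$. For $y>0$ define, with the principal square root,

$$
\varphi(z)=\sqrt{\frac{L^2-z^2}{W^2-z^2}},\qquad u(z)=\mathrm{Im}\int_0^z\varphi(w)\,dw-I .
$$

Extend $u$ to $\mathbb C$ by continuity and by $u(\bar z)=u(z)$. It is even in $x$.

On the real axis, $\varphi$ is real for $|x|<W$ and for $|x|>L$. On $(W,L)$ it equals $i\psi(x)$, where $\psi$ is the integrand of $I$. Therefore:

- $u=-I$ on $[-W,W]$, $u(x)=-I+\int_W^x\psi$ on $[W,L]$, and $u=0$ for real $|x|\ge L$.
- $u$ is harmonic outside $E=[-W,W]\cup\{x\in\mathbb R:|x|\ge L\}$. Indeed $\partial_yu=\mathrm{Re}\,\varphi$ vanishes on the two gaps, so the reflection principle applies there.
- $u=|y|+O(1/|z|)$ at infinity, because $\varphi=1+O(z^{-2})$ and $u$ vanishes for large real $x$.

On the imaginary axis,

$$
u(ib)=J_b(L)-I . \tag{A1}
$$

Let $\varpi(z)$ be the angle subtended by $[-W,W]$ at $z$, divided by $\pi$. The function $u-y+I\varpi$ is bounded and harmonic for $y>0$, with nonpositive boundary values. Hence

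$$
u(z)\le y-I\varpi(z)\qquad(y>0). \tag{A2}
$$

Taking $L=L_*$ and $z=ia$ gives the upper bound in Eq. (4). The lower bound holds because the integrand of $J_a$ exceeds $1$.

We also need a relation between the real and imaginary axes:

$$
J_b(L)\ge I\quad\Longrightarrow\quad u(X)+I\le bX/W\quad\text{for all }X\ge0 . \tag{A3}
$$

This is clear for $X\le W$, and the case $X\ge L$ follows from $X=L$. For $W\le X\le L$, note that $\psi$ decreases from $\infty$ to $0$, with inverse $\psi^{-1}(v)=\sqrt{(L^2+v^2W^2)/(1+v^2)}$. With $c=b/W$,

$$
\int_W^X\psi-cX\le\int_W^L(\psi-c)_+-cW=I-\int_0^c\psi^{-1}(v)\,dv=I-J_b(L).
$$

The last step substitutes $v=y/W$. This proves (A3).

**Lemma 1.** *Let $G$ be entire. Suppose $|G(z)|\le Ce^{\tau|y|}$ for $|y|\le Y$, and $|G|\le Ce^{-\tau I}$ on $[-W,W]$. Then*

$$
|G(z)|\le Ce^{\tau(u(z)+\delta_Y)}\qquad(|y|\le Y),
$$

*where $\delta_Y=\sup_x|u(x+iY)-Y|$ tends to $0$ as $Y\to\infty$.*

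*Proof.* On the strip with $E$ removed, $\ln|G|-\tau u$ is subharmonic and bounded above. It is at most $\ln C$ on $E$, and at most $\ln C+\tau\delta_Y$ on the lines $|y|=Y$. The Phragmén–Lindelöf maximum principle gives the claim. ∎

### B. No reservoir is faster: proof of (b) and (c)

Let $P$ be a projector of rank $\lfloor d/2\rfloor$, and take $H=\omega(P-\frac12)$. An additive constant in $H$ is irrelevant, and $\Delta(H)=|\omega|$. The thermal population of $P$ is

$$
g(\omega)=\frac1{1+e^{\beta(\omega-\omega_0)}},
$$

which has a pole at $z_0=\omega_0+ia$. Fix a reservoir and an initial state, and let $f(\omega)\in[0,1]$ be the final population of $P$.

Dilate all measurements to unitaries and pass to the interaction picture of the controls. The generator becomes $\omega V(t)$, with $V(t)$ Hermitian and $\|V(t)\|\le\frac12$. By the Dyson series, the propagator $\mathcal V(z)$ is entire in $z=\omega$. Differentiating the norm of an evolving vector gives $\|\mathcal V(z)\|\le e^{\tau|y|/2}$. Thus

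$$
f(z)=\mathrm{Tr}\big[P'\,\mathcal V(z)\rho_{\rm in}\mathcal V(\bar z)^\dagger\big],
$$

where $P'$ is a projector, is entire and satisfies $|f(z)|\le e^{\tau|y|}$. Only $\|V(t)\|\le\frac12$ was used, so the argument also covers controlled and backward evolution under this $H$.

Suppose the error is at most $e^{-r\tau}$, and choose $L$ with $I(L)=r$. In case (b), $\omega_0=0$ and $L>L_*$, so $u(z_0)<0$ by (A1). In case (c), $\varpi(z_0)=\varpi_d$, so $u(z_0)<0$ by (A2). Fix $Y>a$ with $u(z_0)+\delta_Y<0$, and set

$$
G(z)=\big[f(z)\,(1+e^{\beta(z-\omega_0)})-1\big]\,e^{-\beta^2z^2}.
$$

Since $|f-g|\le e^{-r\tau}$ on $[-W,W]$, Lemma 1 applies with a constant $C$ independent of $\tau$ and of the reservoir. It yields

$$
|e^{-\beta^2z_0^2}|=|G(z_0)|\le Ce^{\tau(u(z_0)+\delta_Y)},
$$

which is false for large $\tau$. ∎

### C. Replacing long experiments by short ones

**Lemma 2.** *Let $r=I(L)\le J_b(L)$, $\tau>0$ and $t\ge0$. There are finitely many $s_j\in[-\tau,\tau]$ and $\nu_j\in\mathbb C$ with*

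$$
\sum_j|\nu_j|+e^{r\tau}\sup_{|x|\le W}\Big|e^{-itx}-\sum_j\nu_je^{-is_jx}\Big|\le2e^{bt}.
$$

*Proof.* For $h\in C[-W,W]$, let $\mathcal N(h)$ be the infimum of the left side with $h$ in place of $e_t(x)=e^{-itx}$. This is a seminorm. It satisfies $\mathcal N(h)\le e^{r\tau}\|h\|_\infty$, and $\mathcal N(e_s)\le1$ for $|s|\le\tau$.

By the Hahn–Banach theorem, some linear functional $\mu$ has $|\mu|\le\mathcal N$ and $\mu(e_t)=\mathcal N(e_t)$. The entire function $G(z)=e^{-r\tau}\mu(e_{\tau z/W})$ obeys $|G(z)|\le e^{\tau|y|}$ everywhere and $|G|\le e^{-r\tau}$ on $[-W,W]$. Lemma 1 with $C=1$ and $Y\to\infty$ gives $|G|\le e^{\tau u}$. At $X=Wt/\tau$, Eq. (A3) then gives

$$
\mathcal N(e_t)\le e^{\tau(u(X)+r)}\le e^{bt}.
$$

The factor $2$ allows for the infimum not being attained. ∎

### D. Ramsey experiments

Pairing positive with negative eigenvalues, write $K\in\mathfrak h$ as

$$
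K=\sum_{j}t_j\big(|\alpha_j\rangle\langle\alpha_j|-|\alpha_j'\rangle\langle\alpha_j'|\big),\qquad t_j\ge0,\quad\sum_jt_j=|K| .
$$

There are at most $d$ terms, and $\alpha_j\ne\alpha_j'$ belong to a fixed orthonormal eigenbasis of $K$. Let $Q$ be diagonal in this basis, with the $d$ distinct $d$-th roots of unity as entries.

The experiment $(K,\theta,q)$ starts from $(|\alpha_1\rangle+|\alpha_1'\rangle)/\sqrt2$. In stage $j$ the system evolves for a time $t_j$, interrupted by $dq$ equally spaced pulses $Q$. Between stages, a permutation of the basis carries each pair to the next. Finally we measure the observable equal to $e^{i\theta}|\alpha\rangle\langle\alpha'|+\text{h.c.}$ on the last pair and to $\mathbb 1$ elsewhere. Call the mean outcome $S_{K,\theta,q}(H)$.

With $x=1/q$, stage $j$ applies $M_j(x)^q$, where

$$
M_j(x)=\big(Qe^{-iHt_jx/d}\big)^d=\mathbb 1-it_jxH^{\rm diag}+O(x^2) \tag{D1}
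$$

and $H^{\rm diag}$ is the diagonal part of $H$ in this basis. As $q\to\infty$, the relative phase accumulated over all stages is $\mathrm{Tr}\,HK$, which gives Eq. (5).

**Lemma 3.** *Fix $r>0$. For $\tau\ge1$ there are real weights $w_q$, supported on $q=O(\tau^4)$, with $\sum_q|w_q|\le2$ and*

$$
\Big|\sum_qw_qS_{K,\theta,q}(H)-\cos(\mathrm{Tr}\,HK+\theta)\Big|\le e^{-r\tau}
$$

*for all $\theta$, all $|K|\le\tau$ and all $H\in\mathcal B_W$.*

*Proof.* Let $x$ be complex with $|x|\le1/(2W\tau)$. Since $Q^d=\mathbb 1$, the matrix $M_j(x)$ is a product of $d$ unitary conjugates of $e^{-iHt_jx/d}$. Hence $\|M_j-\mathbb 1\|\le e^{Wt_j|x|}-1<1$, and the logarithmic series gives $\|\ln M_j\|\le3Wt_j|x|$.

It follows that $\exp(x^{-1}\ln M_j(x))$ is holomorphic, has norm at most $e^{3Wt_j}$, and equals $e^{-it_jH^{\rm diag}}$ at $x=0$. So $S_{K,\theta,q}(H)=s(1/q)$, where $s$ is holomorphic on this disc, $|s|\le e^{6W\tau}$, and $s(0)=\cos(\mathrm{Tr}\,HK+\theta)$.

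Take $m=\lceil(6W+r)\tau/\ln2\rceil+1$ and $q_0=4m^2\ge4W\tau$. On $[0,1/q_0]$, the function $s$ differs from its Taylor polynomial of degree $m$ by at most $2^{-m}e^{6W\tau}\le\frac12e^{-r\tau}$.

Now let $p$ be any real polynomial of degree at most $m$, and let $\|p\|$ be the maximum of $|p|$ on $[0,1/q_0]$. Markov's inequality gives $|p'|\le2m^2q_0\|p\|$ there. Every point of the interval lies within $q_0^{-2}$ of a node $1/q$ with $q_0\le q\le q_0^2$. Thus $\|p\|\le\max_q|p(1/q)|+\frac12\|p\|$, and so $|p(0)|\le2\max_q|p(1/q)|$.

By Hahn–Banach, there are weights with $\sum_q|w_q|\le2$ and $p(0)=\sum_qw_qp(1/q)$ for all such $p$. Applying this to the Taylor polynomial proves the lemma. ∎

### E. Gibbs states of complex Hamiltonians

**Lemma 4.** *The function $\rho$ is holomorphic on the tube $\{H+iY:\ H,Y\in\mathfrak h,\ \Delta(Y)<a\}$, where*

$$
\|\rho(H+iY)\|\le\frac{e^{\beta\|H\|}}{d\cos(\beta\Delta(Y)/2)} .
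$$

*Proof.* Each eigenvalue $z_j$ of $H+iY$ equals $\langle v|H+iY|v\rangle$ for a unit eigenvector $v$. Hence $|\mathrm{Im}\,z_j-c|\le\Delta(Y)/2$, where $c$ is the midpoint of the spectrum of $Y$. This is Bendixson's bound. Therefore

$$
\big|\mathrm{Tr}\,e^{-\beta(H+iY)}\big|\ge\mathrm{Re}\sum_je^{-\beta(z_j-ic)}\ge\cos\frac{\beta\Delta(Y)}2\sum_je^{-\beta\,\mathrm{Re}\,z_j}.
$$

The last sum is at least $d$, by convexity and $\sum_jz_j=0$. The Trotter formula gives $\|e^{-\beta(H+iY)}\|\le e^{\beta\|H\|}$. ∎

### F. Construction of the reservoir: proof of (a)

*Parameters.* Let $0<r<\kappa$. Then $r=I(L)$ with $L<L_*$, so $J_a(L)>r$. Make the following choices in order, all independent of $\tau$.

1. Choose $b<a$ with $J_b(L)\ge r$, and $\delta>0$ with $b'=b+2\delta<a$.
2. Put $\lambda=8\delta/(a^2d)$ and $D=2\sqrt{r/\lambda}$.
3. Choose a smooth, compactly supported $\chi:\mathfrak h\to[0,1]$ that equals $1$ within Euclidean distance $D$ of $\mathcal B_W$.
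4. Choose an open ball $\mathcal U\supset\mathrm{supp}\,\chi$, and $\eta\in(0,1)$ with $\rho(H)\ge\eta\mathbb 1/d$ on $\mathcal U$.

Then $\Psi=(\rho-\eta\mathbb 1/d)/(1-\eta)$ is a density matrix at each point of $\mathcal U$.

For a matrix-valued function $h$, put $\hat h(K)=(2\pi)^{-n}\int h(H)e^{i\mathrm{Tr}HK}dH$. Integration by parts gives

$$
\int\|\hat h(K)\|\,dK\le C_n\sum_{|\gamma|\le n+1}\int\|\partial^\gamma h\|\,dH . \tag{F1}
$$

*Part $R_1$.* Let $X_1,\dots,X_n$ be an orthonormal basis of $\mathfrak h$. Let $p_j(H)$ be the probability of $+1$ in the experiment $(sX_j,-\pi/2,1)$. By (D1), $p_j$ is an analytic function of $sH$ of the form

$$
p_j=\tfrac12+\tfrac s2\,\mathrm{Tr}\,HX_j+O(\|sH\|^2).
$$

By the inverse function theorem, for small fixed $s>0$ the map $p=(p_1,\dots,p_n)$ is a diffeomorphism of $\mathcal U$ onto an open subset of $(0,1)^n$. Interpolating to $\mathbb 1/d$ with a smooth cutoff, we obtain a smooth function $\tilde\Psi$ from $[0,1]^n$ to density matrices, with $\tilde\Psi(p(H))=\Psi(H)$ near $\mathrm{supp}\,\chi$.

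Part $R_1$ repeats each of the $n$ experiments $k$ times. It then prepares $\tilde\Psi$ evaluated at the observed frequencies of $+1$. Its mean output is $\sigma(H)=(B_k\tilde\Psi)(p(H))$, where $B_k$ is the tensor-product Bernstein operator.

Bernstein polynomials of a smooth function converge uniformly together with each derivative. Indeed, $\partial^\gamma B_k\tilde\Psi$ is a binomial average of difference quotients of order $\gamma$ and step $1/k$, times a factor tending to $1$. Hence $F=(1-\eta)(\Psi-\sigma)$ tends to $0$ in $C^{n+1}(\mathrm{supp}\,\chi)$ as $k\to\infty$. Using (F1), fix $k$ so that

$$
\int\|\widehat{\chi F}(K)\|\,dK\le\frac\eta{8d}. \tag{F2}
$$

The duration of $R_1$ and its number of operations are now constants.

The function $\sigma$ is built from finitely many fixed matrices and factors $e^{\pm iHt}$. It is therefore entire, and bounded on the tube of Lemma 4. So $F$ is holomorphic on that tube, with

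$$
\|F(H+iY)\|\le Ce^{\beta\|H\|}\qquad\text{for }\Delta(Y)\le b'. \tag{F3}
$$

By Cauchy's estimates, each derivative of $F$ at real $H$ obeys a bound of the same form.

*A window that sharpens with $\tau$.* For $\tau\ge1$, let $\chi_\tau(H)=\mathbb E\,\chi(H+\xi)$, where $\xi$ is a centered Gaussian on $\mathfrak h$ with variance $1/(\lambda\tau)$ in each coordinate. On $\mathcal B_W$,

$$
0\le1-\chi_\tau\le\Pr(\|\xi\|_2>D)\le2^{n/2}e^{-\lambda\tau D^2/4}=2^{n/2}e^{-r\tau}. \tag{F4}
$$

Put $c_\tau=\widehat{\chi_\tau F}$. Each derivative of $\chi_\tau$ converges to that of $\chi$ in $L^1(e^{\beta\|H\|}dH)$. By (F1) and (F3),

$$
\int\|c_\tau-\widehat{\chi F}\|\,dK\to0\qquad(\tau\to\infty). \tag{F5}
$$

Next we bound the tail of $c_\tau$. The function $\chi_\tau$ is entire, and the Gaussian formula gives

$$
|\chi_\tau(H+iY)|\le e^{\lambda\tau\|Y\|_2^2/2}\chi_\tau(H).
$$

Given $K\ne0$, let $\Pi$ project onto its positive eigenspaces, and take $Y=b'(\Pi-\mathbb 1\,\mathrm{Tr}\,\Pi/d)$. Then

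$$
\Delta(Y)=b',\qquad \mathrm{Tr}\,YK=b'|K|,\qquad \lambda\|Y\|_2^2/2\le\lambda a^2d/8=\delta .
$$

Shift the integration from $H$ to $H+iY$. This is justified by (F3) and the Gaussian decay of $\chi_\tau$. Since $\int\chi_\tau e^{\beta\|H\|}dH$ is bounded for $\tau\ge1$, we get

$$
\|c_\tau(K)\|\le Ce^{\delta\tau-(b+2\delta)|K|}.
$$

Consequently

$$
\int_{|K|>\tau}\|c_\tau(K)\|\,e^{b|K|}\,dK\le Ce^{-\delta\tau/2}\int e^{-\delta|K|/2}\,dK\to0 . \tag{F6}
$$

*Part $R_2$.* At real $H$ the matrix $F$ is a difference of two states, so $\|F\|\le1$ and $\mathrm{Tr}\,F=0$. By Fourier inversion and (F4), on $\mathcal B_W$,

$$
F(H)=\int c_\tau(K)\,e^{-i\mathrm{Tr}HK}dK+O(e^{-r\tau}).
$$

Replace the integral by a finite Riemann sum $\sum_jC_je^{-i\mathrm{Tr}HK_j}$, accurate to $e^{-r\tau}$ on the compact set $\mathcal B_W$. The $C_j$ are traceless. By (F2), (F5) and (F6), for large $\tau$ the sum can be chosen so that

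$$
\sum_{|K_j|\le\tau}\|C_j\|+\sum_{|K_j|>\tau}2e^{b|K_j|}\|C_j\|\le\frac\eta{4d}.
$$

Three substitutions finish the construction.

1. For each $|K_j|>\tau$, apply Lemma 2 with $t=|K_j|$ and $x=\mathrm{Tr}(HK_j)/|K_j|\in[-W,W]$. The new frequencies $sK_j/|K_j|$ have $|\cdot|$-norm at most $\tau$. The coefficient norms now sum to at most $\eta/4d$, and the added error is at most $e^{-r\tau}$.

2. Take the Hermitian part of the sum. This does not increase the error, since $F$ is Hermitian. For Hermitian $A$ and $A'$, the Hermitian part of $(A+iA')e^{-i\phi}$ is $A\cos\phi+A'\sin\phi$. We obtain a combination of the signals (5), with traceless Hermitian coefficients whose norms sum to at most $\eta/2d$.

3. Apply Lemma 3 to each signal. The norms now sum to at most $\eta/d$, the added error is at most $e^{-r\tau}$, and each experiment has $O(\tau^4)$ pulses.

This proves Eq. (7), and hence Eq. (8), once $\tau$ also exceeds the duration of $R_1$. The trace distance is $O(e^{-r\tau})$. Running the construction with a slightly larger $r<\kappa$ absorbs the constant. ∎

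## References

[1] J. F. Poyatos, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **77**, 4728 (1996).

[2] J. T. Barreiro *et al.*, Nature **470**, 486 (2011).

[3] S. Fedortchenko, A. Keller, T. Coudreau and P. Milman, arXiv:1405.7490.

[4] C.-F. Chen, M. J. Kastoryano and A. Gilyén, arXiv:2311.09207.

[5] H. Chen, Z. Ding and R. Zhang, arXiv:2604.15616.

[6] Z. Ding, B. Li and R. Zhang, arXiv:2611.03422.

[7] P. Abiuso, A. Rolandi, J. Calsamiglia, P. Sekatski and M. Perarnau-Llobet, arXiv:2506.19188.

[8] J. Jiménez-Rodríguez, J. Calsamiglia and M. Perarnau-Llobet, arXiv:2611.34401.

[9] E. Farhi and S. Gutmann, Phys. Rev. A **57**, 2403 (1998).

[10] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[11] N. I. Achieser, *Theory of Approximation* (Ungar, 1956).

[12] A. Eremenko and P. Yuditskii, arXiv:0807.2054.

[13] M. V. Berry, "Faster than Fourier", in *Quantum Coherence and Reality* (World Scientific, 1994).

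[14] L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[15] G. H. Low, V. Kliuchnikov and N. Wiebe, arXiv:1907.11679.

[16] Ş. Nacu and Y. Peres, Ann. Appl. Probab. **15**, 93 (2005).

[17] T. Odake, H. Kristjánsson, P. Taranto and M. Murao, arXiv:2312.08848.
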